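\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{df}{Definition}[subsection]
\newtheorem{ex}{Example}[subsection]
\newtheorem{exs}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[subsection]
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{H}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{A sharp form of Kashiwada's theorem and its converse}
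\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agricola and Dileo generalized Kashiwada's theorem by showing that $3$-$(\alpha,\delta)$-Sasaki manifolds are hypernormal. We keep only the horizontal part $d\eta_i|_\H=2\alpha\Phi_i|_\H$ of their defining equation, and we let $\alpha$ be any function that does not vanish identically.

In the first part, we prove that such a manifold of dimension at least $11$ is hypernormal if and only if $\Lie_{\xi_i}\varphi_i=0$ for $i=1,2,3$. This fails in dimension $7$, where it becomes true if the condition is imposed on the whole associated sphere. We then classify the compact hypernormal manifolds of this class in all dimensions $4n+3\geq7$. Up to a rescaling of the horizontal metric, they are the $3$-$(\alpha,\delta)$-Sasaki manifolds and the finite quotients of an explicit family of weighted spheres.

In the second part, we show that Killing Reeb vector fields force hypernormality. For constant $\alpha$, they force the full $3$-$(\alpha,\delta)$-Sasaki equation, and hence the existence of the canonical connection. For non-constant $\alpha$, a canonical connection can exist only in dimension $7$. We construct such structures on $S^7$; their Reeb Killing function is not constant.
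\end{abstract}

\tableofcontents

\section{Introduction and basic notions}
\subsection{Introduction and summary}

A contact metric structure need not be normal, but three of them that are tied together by the quaternionic identities always are. This is Kashiwada's theorem \cite{Ka}. Tanno \cite{Ta} and Jelonek \cite{Je} obtained results of this kind assuming that the Reeb vector fields are Killing, and variants appear in \cite{CDD,DD}. The most general version known to us is due to Agricola and Dileo \cite[Theorem 2.2.1]{AD}. It says that an almost $3$-contact metric manifold $(M,\varphi_i,\xi_i,\eta_i,g)$ is hypernormal if it is \emph{$3$-$(\alpha,\delta)$-Sasaki}, that is, if
\begin{equation}\label{3ad}
d\eta_i=2\alpha\Phi_i+2(\alpha-\delta)\,\eta_j\wedge\eta_k
\end{equation}
for constants $\alpha\neq0$ and $\delta$ and all even permutations $(i,j,k)$ of $(1,2,3)$.

Equation \eqref{3ad} prescribes the horizontal, the mixed and the vertical part of $d\eta_i$. We shall prescribe only the first of these, and with a variable coefficient:
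\begin{equation}\label{hor}
d\eta_i(X,Y)=2\alpha\,\Phi_i(X,Y)\quad\forall X,Y\in\H,\qquad \alpha\in C^\infty(M),\quad\alpha\not\equiv0.
\end{equation}
Extending the terminology of \cite{AD}, we call $M$ a \emph{horizontal $3$-$\alpha$-contact metric manifold}. This is a large class. It contains every quaternionic contact structure with global defining forms, equipped with an arbitrary complement $\V$ of $\H$. We determine which of its members are hypernormal and which carry a canonical connection.

\subsubsection*{Part one (Sections 2--3)}

Theorem \ref{thm.main} gives necessary and sufficient conditions. If $\dim M\geq11$, then
\[
M\text{ is hypernormal}\quad\Longleftrightarrow\quad\Lie_{\xi_1}\varphi_1=\Lie_{\xi_2}\varphi_2=\Lie_{\xi_3}\varphi_3=0 .
\]
In dimension $7$, the same holds if $\Lie_\xi\varphi=0$ is required for all structures in the associated sphere. In particular, $M$ is hypernormal whenever the Reeb vector fields preserve $\H$ (Corollary \ref{cor.H}), and this contains the theorem of Agricola and Dileo.

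The criterion covers manifolds that are not $3$-$(\alpha,\delta)$-Sasaki for any compatible metric. For a definite quaternionic hermitian matrix $A$, the vector fields $\xi_i(q)=-J_iAq$ on $S^{4n+3}\subset\Q^{n+1}$ are the Reeb vector fields of a hypernormal structure satisfying \eqref{hor}. We call it the \emph{weighted sphere} $S_A^{4n+3}$. Our main global result, Theorem \ref{thm.compact}, says that there are no further compact examples. For constant $\alpha$ it reads as follows.
\begin{quote}
\emph{A compact horizontal $3$-$\alpha$-contact metric manifold is hypernormal if and only if it is $3$-$(\alpha,\delta)$-Sasaki or a finite quotient of a weighted sphere.}
\end{quote}
Thus the generalized Kashiwada theorem has a converse, with exactly one family of exceptions. Compactness cannot be replaced by completeness (Example \ref{ex.complete}), and we do not classify the non-compact examples.

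\subsubsection*{Part two (Sections 4--5)}

By \cite[Theorem 4.1.1]{AD}, the canonical connection of an almost $3$-contact metric manifold exists if and only if four conditions hold, one of which is that the $\xi_i$ are Killing. By \cite[Theorem 4.2.2]{AD}, these four conditions imply \eqref{3ad}, provided that \eqref{hor} holds with constant $\alpha$ and $\V$ is integrable.

We prove that, under \eqref{hor}, the Killing condition alone implies hypernormality (Theorem \ref{thm.Killing}). For constant $\alpha$ it implies \eqref{3ad}, so the other three conditions and the integrability of $\V$ are superfluous. Theorem \ref{thm.canonical} also settles the existence of the canonical connection for non-constant $\alpha$. It never exists if $\dim M\geq11$, while in dimension $7$ it exists exactly when the $\xi_i$ are Killing. Every weighted $7$-sphere has a metric with this property (Example \ref{ex.S7}). The appendix contains counterexamples to several natural weakenings of our hypotheses.

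The closest earlier work, apart from \cite{AD}, belongs to quaternionic contact geometry, where $\V$ is always the distinguished complement of Biquard and Duchemin \cite{Bi,Du}. Lemmas \ref{lem.R} and \ref{lem.B} are versions of known structure equations and Bianchi identities \cite{Bi,IMV14,IV}. The integrability of the CR structures $(\ker\eta_i,\varphi_i)$ is studied in \cite[Chapter 4]{IMV14}, and Corollary \ref{cor.H} is close to \cite[Lemma 4.18]{IMV14}. The invariance of the horizontal metric that appears in condition 3) of Theorem \ref{thm.main} characterizes normality of the twistor space, by Davidov, Ivanov and Minchev \cite{DIM}. The computation in Lemma \ref{lem.f} parallels one made for hypersurfaces of hyper-K\"ahler manifolds in \cite{IMV17}. The cone argument in Theorem \ref{thm.compact} follows ideas of \cite{Ga,MM}. We prove directly everything we need from quaternionic contact geometry.

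\begin{notation}
Manifolds are connected and $\dim M=4n+3\geq7$. The triple $(i,j,k)$ is always an even permutation of $(1,2,3)$, whereas $m,r,s\in\{1,2,3\}$ are arbitrary. The imaginary unit is $\ii$. We write $\eta_{jk}=\eta_j\wedge\eta_k$ and $\eta_{123}=\eta_1\wedge\eta_{23}$. Our conventions for forms are those of \cite{AD}; thus $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$.
\end{notation}

\subsection{Review of almost $3$-contact metric manifolds}\label{sec.review}

An almost $3$-contact metric structure consists of an orthogonal splitting $TM=\H\oplus\V$, an orthonormal frame $\xi_1,\xi_2,\xi_3$ of $\V$ with dual forms $\eta_i$, and skew-symmetric endomorphisms $\varphi_i$ such that
\[
\varphi_i\xi_i=0,\quad\varphi_i\xi_j=-\varphi_j\xi_i=\xi_k,\qquad
\varphi_i^2=-1,\quad\varphi_i\varphi_j=\varphi_k\ \text{ on }\H .
\]
The fundamental forms are $\Phi_i=g(\cdot,\varphi_i\,\cdot)$. The \emph{associated sphere} $\Sigma_M$ consists of the structures $(\varphi_a,\xi_a,\eta_a)=\sum_m a_m(\varphi_m,\xi_m,\eta_m)$ with $a\in S^2$. On a quaternionic line $\langle X,\varphi_1X,\varphi_2X,\varphi_3X\rangle\subset\H$, oriented by this basis, every $1$-form $w$ satisfies
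\begin{equation}\label{star}
(w\circ\varphi_m)\wedge\Phi_m=*w,\qquad m=1,2,3,
\end{equation}
as one sees by choosing $X$ dual to $w$.

On $M\times\R$, define $J_i=\varphi_i$ on $\ker\eta_i\subset TM$, and $J_i\xi_i=\partial_t$, $J_i\partial_t=-\xi_i$. Then $J_1J_2=J_3$. The $i$-th structure is \emph{normal}, that is, its Nijenhuis tensor $N_{\varphi_i}$ vanishes, if and only if $J_i$ is integrable \cite{Bl}. The manifold is \emph{hypernormal} if all three structures are normal.

Unless otherwise stated, complex types refer to $\varphi_1$. Its $(-\ii)$-eigenbundle is
\[
\E=\H^{0,1}\oplus\langle\xi_2+\ii\xi_3\rangle,
\]
and that of $J_1$ is $\E\oplus\langle\xi_1+\ii\partial_t\rangle$. Hence the first structure is normal if and only if
\begin{equation}\label{normal}
[\Gamma(\E),\Gamma(\E)]\subset\Gamma(\E),\qquad[\xi_1,\Gamma(\E)]\subset\Gamma(\E).
\end{equation}
The second inclusion is equivalent to $\Lie_{\xi_1}\varphi_1=0$.

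\begin{df}[{\cite[Definition 2.1.3]{AD}}]\label{df.can}
$M$ is \emph{canonical} if the following hold.
\begin{enumerate}[(C1)]
\item The tensors $g(N_{\varphi_i}(\cdot,\cdot),\cdot)$ are totally skew-symmetric on $\H$.
\item The $\xi_i$ are Killing.
\item The restriction of $g(N_{\varphi_i}(\cdot,\cdot),\cdot)-d\Phi_i(\varphi_i\cdot,\varphi_i\cdot,\varphi_i\cdot)$ to $\H$ does not depend on $i$.
\item For some function $\beta$, called the \emph{Reeb Killing function}, the tensors
\[
A_{rs}(X,Y)=g((\Lie_{\xi_s}\varphi_r)X,Y)+d\eta_s(X,\varphi_rY)+d\eta_s(\varphi_rX,Y)
\]
satisfy $A_{ii}=0$ and $A_{ij}=-A_{ji}=\beta\Phi_k$ on $\H$.
\end{enumerate}
\end{df}

By \cite[Theorem 4.1.1]{AD}, $M$ is canonical if and only if it has a metric connection with skew torsion such that $\nabla\varphi_i=\beta(\eta_k\otimes\varphi_j-\eta_j\otimes\varphi_k)$. This is the \emph{canonical connection}. All $3$-$(\alpha,\delta)$-Sasaki manifolds are canonical \cite[Corollary 2.3.3]{AD}.

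We shall also use four classical results.
\begin{enumerate}[1)]
\item (Obata \cite{Ob}) A hypercomplex manifold has a torsion-free connection for which all $J_i$ are parallel. In particular, on a hypernormal manifold every structure in $\Sigma_M$ is normal.
\item (Hitchin \cite[Lemma 6.8]{Hi}) An almost hyperhermitian manifold with closed K\"ahler forms is hyper-K\"ahler.
\item (Gallot \cite{Ga}) If the metric cone over a complete Riemannian manifold has reducible holonomy, then it is flat.
\item (Bony \cite{Bo}) Let $X_1,\dots,X_N,Y$ be smooth vector fields on a connected manifold, and suppose that the $X_a$ and their iterated brackets span every tangent space. A smooth solution of $\sum_aX_a^2f+Yf=0$ that attains its maximum is constant.
\end{enumerate}

\section{Hypernormal horizontal $3$-$\alpha$-contact metric manifolds}
\subsection{Structure equations}

In Sections 2--4, $M$ is a horizontal $3$-$\alpha$-contact metric manifold. A covariant tensor is called \emph{horizontal} if it vanishes as soon as one argument is vertical. We write $\psi^\H$ for the horizontal tensor that agrees with $\psi$ on $\H$, and $Z^\H$ for the horizontal part of a vector. Put
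\[
\ell=\alpha g^\H,\qquad\omega_i=\alpha\Phi_i^\H=\ell(\cdot,\varphi_i\,\cdot),\qquad\Omega=\omega_2+\ii\omega_3 .
\]
The form $\Omega$ has type $(2,0)$, and it is nondegenerate on $\H^{1,0}$ wherever $\alpha\neq0$. The $(0,2)$-part of $\sum_ma_m\omega_m$ is $\frac12(a_2+\ii a_3)\bar\Omega$. Equation \eqref{3ad} reads $d\eta_i=2\omega_i-2\delta\eta_{jk}$.

For a vector field $Z$, the operator $X\mapsto[Z,X]^\H$ on $\Gamma(\H)$ extends to a derivation $D_Z$ of the tensor algebra of $\H$. On horizontal covariant tensors, $D_Z\psi=(\Lie_Z\psi)^\H$. We abbreviate $D_i=D_{\xi_i}$.

By \eqref{hor} we can write
\[
d\eta_i=2\omega_i+\sum_m\mu_{im}\wedge\eta_m+v_i,\qquad\mu_{im}=-(\Lie_{\xi_m}\eta_i)^\H,
\]
where $v_i$ is a combination of $\eta_{12},\eta_{23},\eta_{31}$. The horizontal part of $d^2\eta_i=0$ is
\begin{equation}\label{domega0}
(d\omega_i)^\H=\sum_m\mu_{im}\wedge\omega_m .
\end{equation}
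Each hypothesis that we consider will imply the condition
\begin{equation}\label{R}
\Lie_{\xi_r}\eta_s+\Lie_{\xi_s}\eta_r=0\qquad\text{for all }r,s.
\end{equation}
When it holds, we set
\[
\kappa_k=\Lie_{\xi_i}\eta_j,\qquad\nu_k=\kappa_k^\H,\qquad\rho_k=d\kappa_k+\kappa_i\wedge\kappa_j .
\]

\begin{lem}\label{lem.R}
Suppose that \eqref{R} holds on the open set $\{\alpha\neq0\}$. Then $\alpha$ has no zeros. Moreover, $\kappa_k=\nu_k+2\delta\eta_k$ for a function $\delta$, and
\begin{gather}
d\eta_i=2\omega_i+\nu_k\wedge\eta_j-\nu_j\wedge\eta_k-2\delta\eta_{jk},\label{deta}\\
(d\omega_i)^\H=\nu_k\wedge\omega_j-\nu_j\wedge\omega_k,\label{domega}\\
D_i\omega_i=0,\qquad2D_i\omega_j=-2D_j\omega_i=\rho_k^\H.\label{Domega}
\end{gather}
In particular, $D_i\ell=0$ if and only if $D_i\varphi_i=0$.
\end{lem}

\begin{proof}
We work first on $\{\alpha\neq0\}$. By \eqref{R}, the expression $d\eta_s(\xi_r,\xi_m)$ is skew-symmetric in all three indices, and $\mu_{rs}=-\mu_{sr}$ with $\mu_{ij}=\nu_k$. This gives the formula for $\kappa_k$, as well as \eqref{deta} and \eqref{domega}. For a horizontal $1$-form $\nu$ we have $(\Lie_Z(\nu\wedge\eta_m))^\H=\nu\wedge(\Lie_Z\eta_m)^\H$. Hence the horizontal parts of
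\[
\Lie_{\xi_i}d\eta_i=0,\qquad\Lie_{\xi_i}d\eta_j=d\kappa_k=-\Lie_{\xi_j}d\eta_i
\]
are the equations \eqref{Domega}.

Equations \eqref{domega0} and $D_i\omega_i=0$ can be written as
\[
(d\alpha)^\H\wedge\Phi_1^\H=\alpha\Big(\sum_m\mu_{1m}\wedge\Phi_m^\H-(d\Phi_1^\H)^\H\Big),\qquad
\xi_i(\alpha)\,\Phi_i^\H=-\alpha\,D_i\Phi_i^\H .
\]
The factors multiplying $\alpha$ on the right are smooth on all of $M$, and the wedge product with $\Phi_1^\H$ is injective on horizontal $1$-forms. So $d\log|\alpha|$ is bounded on the intersection of $\{\alpha\neq0\}$ with any compact set. Therefore no path starting in $\{\alpha\neq0\}$ reaches a zero of $\alpha$.

The last assertion follows from $0=D_i\omega_i=(D_i\ell)(\cdot,\varphi_i\cdot)+\ell(\cdot,(D_i\varphi_i)\cdot)$.
\end{proof}

\subsection{A sharp form of Kashiwada's theorem}

For a horizontal $1$-form $\tau$ we write $\tau_i=\tau\circ\varphi_i$.

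\begin{theo}[Criterion for hypernormality]\label{thm.main}
For a horizontal $3$-$\alpha$-contact metric manifold, the following conditions are equivalent:
\begin{enumerate}[\normalfont 1)]
\item $M$ is hypernormal;
\item $\Lie_\xi\varphi=0$ for every structure $(\varphi,\xi,\eta)$ in $\Sigma_M$;
\item $D_i\ell=0$ for $i=1,2,3$, and there are a horizontal $1$-form $\tau$ and a function $\delta$ such that
\begin{equation}\label{K}
d\eta_i=2\omega_i+\tau_k\wedge\eta_j-\tau_j\wedge\eta_k-2\delta\eta_{jk}.
\end{equation}
\end{enumerate}
They imply that $\alpha$ has no zeros. If $\dim M\geq11$, they are also equivalent to
\begin{enumerate}[\normalfont 1)]\setcounter{enumi}{3}
\item $\Lie_{\xi_i}\varphi_i=0$ for $i=1,2,3$.
\end{enumerate}
\end{theo}

We call $\tau$ the \emph{Lee form} of $M$; the name is explained by \eqref{Weyl} below.

\begin{proof}
We saw in Section \ref{sec.review} that 1) implies 2), and 2) contains 4).

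\smallskip\noindent
\emph{Step 1. Condition 2) implies \eqref{R}, and so does condition 4) if $n\geq2$.}
If $\Lie_\xi\varphi=0$, differentiating $\eta\circ\varphi=0$ and $\eta(\xi)=1$ gives $\Lie_\xi\eta=0$. Thus 2) implies \eqref{R} by polarization.

Assume 4). Then $\xi_i\hook d\eta_i=0$, so $\mu_{ii}=0$ and $v_i=c_i\eta_{jk}$ for some functions $c_i$. Differentiating $\eta_j=\eta_k\circ\varphi_i$ gives
\begin{equation}\label{Leta}
\Lie_{\xi_i}\eta_j=(\Lie_{\xi_i}\eta_k)\circ\varphi_i .
\end{equation}
Evaluated on $\xi_k$, this says that $c_j=c_k$. Since $\H^{0,1}$ lies in the kernel of $\Omega$, the form $d\Omega$ vanishes on any three vectors of $\H^{0,1}$. So the $(0,3)$-part of \eqref{domega0} yields
\[
\big(\mu_{22}-\mu_{33}+\ii(\mu_{23}+\mu_{32})\big)^{0,1}\wedge\bar\Omega=0 .
\]
If $n\geq2$ and $\alpha\neq0$, the wedge product with $\bar\Omega$ is injective on $(0,1)$-forms. Hence the real form $\mu_{23}+\mu_{32}$ vanishes on $\{\alpha\neq0\}$. By cyclic symmetry, \eqref{R} holds on this set, which is all of $M$ by Lemma \ref{lem.R}.

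\smallskip\noindent
\emph{Step 2. Conditions \eqref{R} and 4) imply 3).}
We have $D_i\varphi_i=0$, and so $D_i\ell=0$. By \eqref{Leta}, $\nu_k=-\nu_j\circ\varphi_i$. Hence $\nu_m=\tau_m$ for all $m$, where $\tau=-\nu_1\circ\varphi_1$. Now \eqref{deta} is \eqref{K}.

\smallskip\noindent
\emph{Step 3. Condition 3) implies 1).}
Equation \eqref{K} implies \eqref{R}, so $\alpha$ has no zeros and $D_1\varphi_1=0$. By cyclic symmetry it suffices to verify \eqref{normal}. The forms $\theta=\eta_2+\ii\eta_3$ and $\sigma=\tau_2+\ii\tau_3$ vanish on $\E\oplus\langle\xi_1\rangle$, and \eqref{K} becomes
\begin{equation}\label{complex}
d\eta_1=2\omega_1+\operatorname{Im}(\sigma\wedge\bar\theta)-\ii\delta\,\theta\wedge\bar\theta,\qquad
d\theta=2\Omega+\ii\sigma\wedge\eta_1-\ii\kappa_1\wedge\theta .
\end{equation}
Both $2$-forms restrict to zero on $\E\oplus\langle\xi_1\rangle$. Therefore all brackets in \eqref{normal} lie in
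\[
\ker\eta_1\cap\ker\theta=\E\oplus\H^{1,0},
\]
and we must show that their components in $\H^{1,0}$ vanish.

On $\E\oplus\H^{1,0}$, the identity $d^2\theta=0$ reads $2d\Omega-\ii\sigma\wedge d\eta_1+2\ii\kappa_1\wedge\Omega=0$. Evaluate it on $U,U'\in\Gamma(\E)$ and $W\in\Gamma(\H^{1,0})$. The last two terms give zero, so
\[
0=d\Omega(U,U',W)=-\Omega([U,U'],W).
\]
Thus $[U,U']\in\Gamma(\E)$.

For $\bar X\in\Gamma(\H^{0,1})$, we have $[\xi_1,\bar X]\in\Gamma(\E)$ because $D_1\varphi_1=0$. Finally, let $U=\xi_2+\ii\xi_3$, and let $W$ be the component of $[\xi_1,U]$ in $\H^{1,0}$. We differentiate $d\eta_1(U,\bar X)=0$ along $\xi_1$. Since $\Lie_{\xi_1}d\eta_1=0$, we obtain
\[
0=d\eta_1([\xi_1,U],\bar X)+d\eta_1(U,[\xi_1,\bar X])=2\omega_1(W,\bar X).
\]
Hence $W=0$.
\end{proof}

The mixed part of $d\eta_i$ vanishes under \eqref{3ad}, so the next statement includes \cite[Theorem 2.2.1]{AD}.

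\begin{cor}\label{cor.H}
Suppose that $d\eta_r(\xi_s,X)=0$ for all $r,s$ and all $X\in\H$. Then $M$ is hypernormal with $\tau=0$, the function $\delta$ is constant, and $\V$ is integrable. If $\alpha$ is constant, $M$ is $3$-$(\alpha,\delta)$-Sasaki. In general, $M$ becomes $3$-$(\pm1,\delta)$-Sasaki when $g^\H$ is replaced by $|\alpha|g^\H$.
\end{cor}

\begin{proof}
We have $\Lie_{\xi_r}\eta_m=\sum_sc^m_{rs}\eta_s$, where $c^m_{rs}=d\eta_m(\xi_r,\xi_s)$. Applying $d$ and taking horizontal parts, we get $D_r\omega_m=\sum_sc^m_{rs}\omega_s$. From $\Omega^{n+1}=0$ it follows that $\Omega^n\wedge D_r\Omega=0$. So, where $\alpha\neq0$, the coefficient of $\bar\Omega$ in $D_r\Omega$ vanishes:
\[
c^2_{r2}=c^3_{r3},\qquad c^2_{r3}=-c^3_{r2}.
\]
Together with the cyclic analogues and $c^r_{rr}=0$, this shows that $c^m_{rs}$ is totally skew-symmetric. Lemma \ref{lem.R} now gives \eqref{K} with $\tau=0$. Moreover $D_1\Omega=-2\ii\delta\Omega$, so $D_1$ preserves the kernel $\H^{0,1}$ of $\Omega|_\H$. This means that $D_1\varphi_1=0$. By symmetry, condition 3) of Theorem \ref{thm.main} holds.

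Evaluating $d^2\eta_i=0$ on $\xi_r,\xi_s$ and $X\in\H$, we find
\[
\omega_i([\xi_r,\xi_s],X)+X(\delta)\,\eta_{jk}(\xi_r,\xi_s)=0 .
\]
The choice $i=r$ shows that $\V$ is integrable. Then $X(\delta)=0$ for all horizontal $X$. Since $\H$ is bracket generating, $\delta$ is constant.
\end{proof}

\subsection{Examples with non-zero Lee form}

Let $J_1,J_2,J_3=J_1J_2$ be the standard complex structures of $\Q^{n+1}=\R^{4n+4}$. We write $q$ for the position vector and $\langle\cdot,\cdot\rangle$ for the Euclidean metric.

\begin{lem}\label{lem.ex}
Let $P$ be a real quadratic polynomial on $\Q^{n+1}$ whose Hessian $2G$ is invariant under the $J_i$. Let $A$ be a linear map commuting with the $J_i$, and let $M$ be a connected open part of a level set of $P$ on which
\[
u:=\tfrac12dP(Aq)\neq0,\qquad dP(J_iAq)=0 .
\]
Then $\xi_i=-J_iAq$, $\eta_i=\frac1{2u}\,dP\circ J_i$ and $\varphi_i|_\H=J_i$ define a hypernormal almost $3$-contact structure. Suppose that $G/u$ is definite on $\H$, and let $\alpha$ be any function of the same sign. Then \eqref{hor} holds for the metric with $g|_\H=G/(\alpha u)$, and $\tau(X)=2G(Aq,X)/u$ for $X\in\H$.
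\end{lem}

\begin{proof}
The $\xi_i$ are tangent to $M$ and dual to the $\eta_i$, and $\H$ is invariant under the $J_i$. The map $M\times\R\to\Q^{n+1}$, $(q,t)\mapsto e^{tA}q$, is a local diffeomorphism. It intertwines the structures $J_i$ of the two sides at $t=0$, and hence everywhere, since $e^{tA}$ commutes with the $J_i$. So $M$ is hypernormal. Next,
\[
u\,d\eta_i=2G(\cdot,J_i\cdot)-du\wedge\eta_i .
\]
This gives \eqref{hor} and $\tau(\varphi_3X)=d\eta_2(\xi_1,X)=2G(Aq,J_3X)/u$.
\end{proof}

\begin{df}
Let $A$ be symmetric, positive or negative definite, and commuting with the $J_i$. The \emph{weighted sphere} $S_A^{4n+3}$ is the unit sphere with any of the structures that Lemma \ref{lem.ex} associates with $P=|q|^2$ and $A$. Thus
\[
\xi_i=-J_iAq,\qquad\ell|_\H=\frac{\langle\cdot,\cdot\rangle}h,\qquad\tau=\frac{dh}h,\qquad\text{where }h=\langle Aq,q\rangle .
\]
\end{df}

These are quaternionic analogues of the weighted Sasakian spheres \cite{Tk}. The function $\alpha$ may be taken constant. If $A$ is not scalar, then $\tau\not\equiv0$. In that case the Reeb vector fields do not preserve $\H$, and \eqref{3ad} fails for every compatible metric.

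\begin{ex}[A complete example]\label{ex.complete}
Write $q=(q',w)\in\Q^n\times\Q$, and take $P=|q'|^2-\operatorname{Re}w$ and $A(q',w)=(q',0)$. Lemma \ref{lem.ex} applies to $M=\{P=0,\ q'\neq0\}$ with $\alpha=1$, and the Lee form has no zeros. The structure is invariant under $\mathrm{Sp}(n)$, the imaginary translations of $w$, and the dilations $(q',w)\mapsto(\lambda q',\lambda^2w)$. So $M$ is homogeneous, and hence complete. It is neither $3$-$(\alpha,\delta)$-Sasaki nor a quotient of a sphere.
\end{ex}

\section{The converse for compact manifolds}
\subsection{Closedness of the Lee form}

\begin{lem}\label{lem.f}
If $M$ is hypernormal, then $(d\tau)^\H$ is invariant under each $\varphi_i$, and there is a function $f$ on $M$ such that
\begin{equation}\label{f}
\xi_i\hook d\tau=-df\circ\varphi_i,\qquad i=1,2,3.
\end{equation}
\end{lem}

\begin{proof}
On the hypercomplex manifold $M\times\R$, the form
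\[
\Upsilon_i=(\eta_i+\ii\,dt)\wedge(\eta_j+\ii\eta_k)\wedge(\omega_j+\ii\omega_k)^n
\]
trivializes the canonical bundle of $J_i$. It has constant coefficients in any local frame of the form $\partial_t,J_m\partial_t,X_a,J_mX_a$ whose horizontal part is orthonormal for $|\alpha|g$. In such a frame, the matrix of the Obata connection $\nabla$ takes values in $\mathfrak{gl}(n+1,\Q)$. On this Lie algebra, the complex trace with respect to any $J_i$ is half of the real trace. Hence $\nabla\Upsilon_i=\gamma\otimes\Upsilon_i$ for a real $1$-form $\gamma$ that does not depend on $i$. As $\nabla$ is torsion-free,
\begin{equation}\label{Ups}
d\Upsilon_i=\gamma\wedge\Upsilon_i .
\end{equation}
This equation determines $\gamma$, so $\gamma$ is invariant under translations in $t$. It also gives $d\gamma\wedge\Upsilon_i=0$, so $d\gamma$ has type $(1,1)$ for each $J_i$.

We now compute $\gamma$. Inserting the $(0,1)$-vector $\xi_i+\ii\partial_t$ in \eqref{Ups}, we get
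\[
\Lie_{\xi_i}\Upsilon_i=\big(\gamma(\xi_i)+\ii\gamma(\partial_t)\big)\Upsilon_i .
\]
The form $\Upsilon_i\wedge\bar\Upsilon_i$ is a constant multiple of $dt\wedge\eta_{123}\wedge\omega_i^{2n}$, which $\xi_i$ preserves by Lemma \ref{lem.R}. Thus $\gamma(\xi_i)=0$.

Next, insert $\partial_t$ and $\xi_2$ in \eqref{Ups} for $i=1$, and take the horizontal part. By \eqref{domega}, $(d\Omega)^\H=-\ii\tau_1\wedge\Omega+\ii\sigma\wedge\omega_1$. Using also \eqref{complex}, we obtain
\begin{equation}\label{gamma}
\gamma^\H\wedge\Omega^n=-(n+1)\,\ii\,\tau_1\wedge\Omega^n+n\,\ii\,\sigma\wedge\omega_1\wedge\Omega^{n-1}.
\end{equation}
Let $\bar X\in\H^{0,1}$ and $W=\varphi_2\bar X$. The quaternionic identities give
\[
\ii\tau_1(\bar X)=\tau(\bar X),\qquad\bar X\hook\omega_1=\tfrac{\ii}2\,W\hook\Omega,\qquad\sigma(W)=-2\tau(\bar X).
\]
Since $\sigma\wedge\Omega^n=0$, the contraction of $\bar X$ with the last term of \eqref{gamma} is
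\[
\tfrac12\,\sigma\wedge(W\hook\Omega^n)=\tfrac12\,\sigma(W)\,\Omega^n=-\tau(\bar X)\,\Omega^n .
\]
Hence $\gamma(\bar X)=-(n+2)\tau(\bar X)$.

We conclude that $\gamma=-(n+2)(\tau+f\,dt)$ for a function $f$ on $M$. So $d\tau+df\wedge dt$ is invariant under each $J_i$. This gives the first assertion. It also gives, for $Y\in TM$,
\[
d\tau(\xi_i,Y)=(df\wedge dt)(\partial_t,J_iY)=-df(\varphi_iY).\qedhere
\]
\end{proof}

\begin{prop}\label{prop.closed}
If $M$ is compact and hypernormal, then $d\tau=0$.
\end{prop}

\begin{proof}
We first show that $f$ is constant. Put $F=d\tau$ and $\varepsilon_m=(df\circ\varphi_m)^\H$. By \eqref{f}, $F$ equals $F^\H+\sum_m\varepsilon_m\wedge\eta_m$ up to a combination of the $\eta_{jk}$, and
\[
\Lie_{\xi_1}F=-d\big(\varepsilon_1+\xi_3(f)\eta_2-\xi_2(f)\eta_3\big).
\]
The horizontal part of this equation is
\begin{equation}\label{LF}
D_1F^\H+\varepsilon_2\wedge\tau_3-\varepsilon_3\wedge\tau_2=-(d\varepsilon_1)^\H-2\xi_3(f)\,\omega_2+2\xi_2(f)\,\omega_3 .
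\end{equation}
Let $e_1,\dots,e_{4n}$ be a local frame of $\H$, orthonormal for $|\alpha|g$, and put $\Lambda\psi=\sum_a\psi(e_a,\varphi_1e_a)$. The trace $\Lambda$ commutes with $D_1$, because $D_1\ell=0$ and $D_1\varphi_1=0$. It vanishes on every form that is invariant under $\varphi_2$ or $\varphi_3$, in particular on $F^\H$, $\omega_2$ and $\omega_3$. Furthermore,
\[
-\Lambda\,d\varepsilon_1=\sum_a\Big(e_a^2f+(\varphi_1e_a)^2f+\varepsilon_1([e_a,\varphi_1e_a])\Big).
\]
So the trace of \eqref{LF} is an equation
\[
\sum_a\big(e_a^2+(\varphi_1e_a)^2\big)f+Yf=0
\]
with a smooth vector field $Y$. By Bony's theorem, the set where $f$ is maximal is open. Hence $f$ is constant, and $F$ is horizontal by \eqref{f}.

Now let $\Psi=\sum_m\omega_m\wedge\omega_m$. From \eqref{domega} and \eqref{K} we get
\[
(d\Psi)^\H=0,\qquad d\eta_{123}=2(\omega_1\wedge\eta_{23}+\omega_2\wedge\eta_{31}+\omega_3\wedge\eta_{12}).
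\]
The form $\tau\wedge F\wedge\Psi^{n-1}$ is horizontal of degree $4n-1$, so its product with $d\eta_{123}$ is zero. Therefore
\begin{equation}\label{Stokes}
d(\tau\wedge F\wedge\Psi^{n-1}\wedge\eta_{123})=F\wedge F\wedge\Psi^{n-1}\wedge\eta_{123}.
\end{equation}
For $a\in S^2$, put $\omega_a=\sum_ma_m\omega_m$. Being invariant under all $\varphi_i$, the form $F$ is a primitive $(1,1)$-form for each pair $(\varphi_a,\omega_a)$. The pointwise Hodge--Riemann relation gives
\[
F\wedge F\wedge\omega_a^{2n-2}=-c_n|F|^2\,\omega_1^{2n},\qquad c_n>0,
\]
where the norm is that of $|\alpha|g$. The mean of $\omega_a^{2n-2}$ over $S^2$ is $\Psi^{n-1}/(2n-1)$. So the right side of \eqref{Stokes} is a negative constant times $|F|^2\,\omega_1^{2n}\wedge\eta_{123}$. Stokes' theorem gives $F=0$.
\end{proof}

\subsection{Classification}

\begin{lem}\label{lem.parallel}
Let $Z$ be a gradient vector field on a hyper-K\"ahler manifold of any signature, and suppose that $J_1Z,J_2Z,J_3Z$ are Killing. Then the Levi-Civita derivative $A=\nabla Z$ is symmetric, commutes with the $J_i$, and is parallel.
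\end{lem}

\begin{proof}
The endomorphism $A$ is symmetric and $J_iA$ is skew-symmetric, so $A$ commutes with $J_i$. Hence $J_1\nabla_XA$ anticommutes with $J_2$. On the other hand, $J_1Z$ is Killing, so $J_1\nabla_XA=\nabla_X\nabla(J_1Z)$ is the curvature endomorphism $R(X,J_1Z)$, which commutes with $J_2$. Thus $\nabla_XA=0$.
\end{proof}

\begin{theo}[Converse of the generalized Kashiwada theorem]\label{thm.compact}
A compact horizontal $3$-$\alpha$-contact metric manifold $M$ of dimension $4n+3\geq7$ is hypernormal if and only if one of the following holds.
\begin{enumerate}[\normalfont 1)]
\item The function $\alpha$ has no zeros, and $M$ becomes $3$-$(\pm1,\delta)$-Sasaki when $g^\H$ is replaced by $|\alpha|g^\H$. For constant $\alpha$, this means that $M$ is $3$-$(\alpha,\delta)$-Sasaki.
\item $M$ is isomorphic to $S_A^{4n+3}/\Gamma$, where $A$ is not scalar and $\Gamma\subset\mathrm{Sp}(n+1)$ is a finite group that commutes with $A$, preserves $\alpha$, and acts freely on the sphere.
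\end{enumerate}
\end{theo}

\begin{proof}
These manifolds are hypernormal by Corollary \ref{cor.H} and Lemma \ref{lem.ex}. Conversely, let $M$ be hypernormal. By Corollary \ref{cor.H}, it suffices to show that either $\tau=0$ or 2) holds.

\smallskip\noindent
\emph{Step 1. A conformal change.}
Define $T\in\Gamma(\H)$ by $2\ell(T,\cdot)=\tau$. Let $\omega_i'$ be the $2$-form that agrees with $\omega_i$ on $\H$ and has the three vectors $\xi_m+\varphi_mT$ in its kernel. Since $2\varphi_mT\hook\omega_i=-\tau\circ\varphi_m\varphi_i$, we have
\[
2\omega_i'=2\omega_i+\tau\wedge\eta_i+\tau_k\wedge\eta_j-\tau_j\wedge\eta_k-\tau(T)\,\eta_{jk}.
\]
Hence \eqref{K} is equivalent to
\begin{equation}\label{Weyl}
d\eta_i+\tau\wedge\eta_i=2\omega_i'-2h\,\eta_{jk},\qquad h:=\delta-\tfrac12\tau(T).
\end{equation}
By Proposition \ref{prop.closed}, $\tau=du/u$ for a nowhere vanishing function $u$ on the universal cover $\tilde M$. Consider on $\tilde M$ the almost $3$-contact structure given by
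\[
\eta_i^0=u\eta_i,\qquad\xi_i^0=u^{-1}(\xi_i+\varphi_iT),\qquad\varphi_i^0|_\H=\varphi_i|_\H .
\]
With $\omega_i^0=u\omega_i'$ and $\delta_0=h/u$, equation \eqref{Weyl} becomes
\[
d\eta_i^0=2\omega_i^0-2\delta_0\,\eta^0_{jk}.
\]
This structure satisfies the hypothesis of Corollary \ref{cor.H}, with horizontal metric $g|_\H$ and with $u\alpha$ in place of $\alpha$. So it is hypernormal, $\delta_0$ is constant, and $\V^0=\langle\xi_1^0,\xi_2^0,\xi_3^0\rangle$ is integrable.

The function $u$ is constant along both $\V$ and $\V^0$. Since $\varphi_i\xi_j^0=\xi_k^0$, the tensors $\varphi_i^0$ and $\varphi_i$ agree on $\ker\eta_i$. Consequently,
\begin{equation}\label{preserve}
\text{the flow of $\xi_i$ preserves $\eta_i^0$ and the restriction of $\varphi_i^0$ to $\ker\eta_i^0$.}
\end{equation}

\smallskip\noindent
\emph{Step 2. The case $\delta_0\neq0$.}
Multiplying $u$ by a constant, we may assume that $u=h$ and $\delta_0=1$. The new structure is then defined on $M$. Let $g^0$ be the metric that equals $h\ell$ on $\H$ and for which the $\xi_i^0$ are orthonormal and orthogonal to $\H$. It satisfies $d\eta_i^0=2g^0(\cdot,\varphi_i^0\cdot)$.

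The cone metric $\bar g=dr^2+r^2g^0$ is either positive definite or has exactly four positive directions. With $t=\log r$, the cone carries the integrable structures $J_i^0$. Their K\"ahler forms are $\bar g(\cdot,J_i^0\cdot)=\frac12d(r^2\eta_i^0)$, so the cone is hyper-K\"ahler.

The form $\eta_i^0$ is a contact form, and it determines $\xi_i^0$. By \eqref{preserve}, $\xi_i$ therefore preserves $\xi_i^0$, $\varphi_i^0$ and $g^0$, so it is Killing for $\bar g$. Moreover,
\[
\xi_i\hook\tfrac12d(r^2\eta_i^0)=-\tfrac12d(r^2h).
\]
Thus $\xi_i=-J_i^0Z$, where $Z$ is the gradient of $r^2h/2$. By Lemma \ref{lem.parallel}, $A=\nabla Z$ is symmetric, parallel, and commutes with the $J_i^0$. As $Z$ commutes with $r\partial_r$ and $\nabla(r\partial_r)$ is the identity, we have $A(r\partial_r)=Z$.

Suppose that $\tau\not\equiv0$, so that $h$ is not constant. At a critical point of $h$ we have $A\partial_r=h\partial_r$. Hence $\min h$ and $\max h$ are distinct eigenvalues of $A$. Their eigenbundles are parallel and orthogonal, and each contains a positive definite quaternionic line. So $\bar g$ has at least eight positive directions. It is therefore Riemannian, and its holonomy is reducible.

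By Gallot's theorem, $(M,g^0)$ is a quotient $S^{4n+3}/\Gamma$ of the unit sphere. The parallel tensors $J_i^0$ and $A$ lift to constant endomorphisms of $\R^{4n+4}$ that commute with $\Gamma$. We have $Z=Aq$ and $\xi_i=-J_i^0Aq$, and $\H$ is the standard distribution, with $\varphi_i=J_i^0$ on it. Finally, $h=\langle Aq,q\rangle$ has no zeros, so $A$ is definite. This is case 2).

\smallskip\noindent
\emph{Step 3. The case $\delta_0=0$.}
We show that $\tau=0$. The main point is to prove that $u$ descends to $M$. We may assume that $u>0$. We may also assume that $\alpha>0$, after changing the signs of all $\xi_i$ and $\eta_i$.

The forms $\omega_i^0$ are closed, with kernel $\V^0$. By Hitchin's lemma, they define a hyper-K\"ahler structure on the local leaf spaces of $\V^0$. We identify $T\tilde M/\V^0$ with $\H$; the transverse metric is then $u\ell$. The transverse gradient of $u$ is $2T$. By \eqref{preserve}, $\xi_i$ preserves $\omega_i^0$ and the $i$-th transverse complex structure. So it projects to a Killing field, namely $-\varphi_iT$. By Lemma \ref{lem.parallel}, $A=\nabla T$ is symmetric and parallel for the transverse Levi-Civita connection $\nabla$. Deck transformations multiply $u$ by constants, so $\nabla$ and $A$ are defined on $M$.

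Put $\vol=\eta_{123}\wedge\omega_1^{2n}$, so that $\eta^0_{123}\wedge(\omega_1^0)^{2n}=u^{2n+3}\vol$. Let $Y$ be a horizontal vector field on $M$ that projects to the local leaf spaces. Since $\Lie_Y\eta_i^0=2Y\hook\omega_i^0$ has zero product with $(\omega_1^0)^{2n}$, the divergence of $Y$ with respect to $u^{2n+3}\vol$ is the transverse divergence $\tr\nabla Y$. Its divergence with respect to $\vol$ is thus $\tr\nabla Y-(2n+3)\tau(Y)$, and
\begin{equation}\label{div}
\int_M\tr(\nabla Y)\,\vol=(2n+3)\int_M\tau(Y)\,\vol .
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\ker A$. Let $A^+$ be zero on $\ker A$ and the inverse of $A$ on $(\ker A)^\perp$. Both are parallel. For $Y=\Pi T$ we have $\nabla Y=0$ and $\tau(Y)=2\ell(Y,Y)$. So \eqref{div} gives $\Pi T=0$. For $Y=A^+T$ we have
\[
\tr\nabla Y=\operatorname{rank}A\leq4n<2(2n+3).
\]
So \eqref{div} shows that the function $c=1-\ell(T,A^+T)$ on $M$ has positive mean.

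On $\tilde M$, the function $uc=u-u\ell(T,A^+T)$ is constant along $\V^0$. For $X\in\H$,
\[
X(uc)=2u\ell(T,X)-2u\ell(T,A^+AX)=2u\ell(\Pi T,X)=0 .
\]
Hence $uc$ is a non-zero constant, and $u$ descends to $M$. The transverse Hessian $2A$ of $u$ is nonpositive at a maximum of $u$ and nonnegative at a minimum. Being parallel, it vanishes. Therefore $T=\Pi T=0$.
\end{proof}

\begin{cor}
Let $M$ be a compact horizontal $3$-$\alpha$-contact metric manifold with constant $\alpha$, and suppose that $M$ is not covered by a sphere. Then $M$ is hypernormal if and only if it is $3$-$(\alpha,\delta)$-Sasaki for some $\delta\in\R$.
\end{cor}

\section{Killing Reeb vector fields and the canonical connection}
\subsection{Killing Reeb vector fields imply hypernormality}

In this section $M$ need not be compact. We put $K_k=[\xi_i,\xi_j]$.

\begin{lem}\label{lem.B}
Suppose that \eqref{R} holds and that $D_i\ell=0$ for $i=1,2,3$.
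\begin{enumerate}[\normalfont 1)]
\item There is a symmetric endomorphism $B$ of $\H$, commuting with the $\varphi_m$, such that
\[
2D_i\varphi_j=-2D_j\varphi_i=B\varphi_k,\qquad\rho_k^\H=\omega_k(\cdot,B\,\cdot).
\]
\item The brackets of the Reeb vector fields satisfy $K_k^\H=\varphi_iK_j^\H$.
\end{enumerate}
\end{lem}

\begin{proof}
1) By Lemma \ref{lem.R}, $D_i\varphi_i=0$, and $E_k:=2D_i\varphi_j=-2D_j\varphi_i$ satisfies $\rho_k^\H=\ell(\cdot,E_k\cdot)$. Applying $D_i$ to $\varphi_k=\varphi_i\varphi_j=-\varphi_j\varphi_i$, we obtain $E_j=-\varphi_iE_k=E_k\varphi_i$. Hence $B=-E_m\varphi_m$ is independent of $m$ and commutes with the $\varphi_m$. It is symmetric because $E_m$ is skew-symmetric.

2) For a triple $\psi$ of forms, put $(d^\kappa\psi)_i=d\psi_i+\kappa_j\wedge\psi_k-\kappa_k\wedge\psi_j$. This is the covariant exterior derivative of an $\mathfrak{so}(3)$-connection with curvature $\rho$, so $d^\kappa\rho=0$. Equations \eqref{deta} and \eqref{domega} say that
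\[
(d^\kappa\eta)_i=2\omega_i+2\delta\eta_{jk},\qquad(d^\kappa\omega)^\H=0 .
\]
Applying $d^\kappa$ to the first one, we get
\[
\rho_j\wedge\eta_k-\rho_k\wedge\eta_j=2(d^\kappa\omega)_i+2d\delta\wedge\eta_{jk}+4\delta(\omega_j\wedge\eta_k-\eta_j\wedge\omega_k).
\]
On a horizontal vector $X$ and two Reeb vector fields, this gives
\[
\rho_r(X,\xi_i)=2\omega_i(K_r,X)\quad(r\neq i),\qquad
\rho_j(X,\xi_j)+\rho_k(X,\xi_k)=2X(\delta)-2\omega_i(K_i,X).
\]
By the second equation, the horizontal form $\lambda(X)=\rho_i(X,\xi_i)-2\omega_i(K_i,X)$ does not depend on $i$. With $w_r=\ell(K_r,\cdot)$, the horizontal part of $d^\kappa\rho=0$ therefore reads
\begin{equation}\label{Bianchi}
\big(d^\kappa(\rho^\H)\big)_r^\H=4\sum_m(w_r\circ\varphi_m)\wedge\omega_m+2\lambda\wedge\omega_r .
\end{equation}

Add $\ii$ times the equation for $r=3$ to the one for $r=2$, and evaluate the sum on $\bar X,\bar Y\in\Gamma(\H^{0,1})$ and $W\in\Gamma(\H^{1,0})$. Put $\nu=\nu_2+\ii\nu_3$. By 1), the left side gives
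\[
-\Omega([\bar X,\bar Y],BW)-\ii\,\nu(\bar X)\,\omega_1(\bar Y,BW)+\ii\,\nu(\bar Y)\,\omega_1(\bar X,BW).
\]
This is also the value of $(d^\kappa\omega)_2+\ii(d^\kappa\omega)_3$ on $\bar X,\bar Y,BW$, so it is zero. The term $\lambda\wedge\Omega$ gives zero as well.

Hence, for $w=w_2+\ii w_3$, the form $\sum_m(w\circ\varphi_m)\wedge\omega_m$ has no $(1,2)$-part. By \eqref{star}, its restriction to any quaternionic line is $3\alpha*w$, and $*$ maps the $(0,1)$-forms of this line isomorphically onto the $(1,2)$-forms. So $w$ has type $(1,0)$. This means that $w_3=-w_2\circ\varphi_1$, that is, $K_3^\H=\varphi_1K_2^\H$. The other two identities follow by cyclic symmetry.
\end{proof}

\begin{theo}[Killing Reeb vector fields]\label{thm.Killing}
A horizontal $3$-$\alpha$-contact metric manifold with Killing Reeb vector fields is hypernormal. Moreover, $\xi_i(\alpha)=0$, and
\begin{equation}\label{dalpha}
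d\alpha=-\alpha\tau\qquad\text{at every point where }\tau\neq0 .
\end{equation}
\end{theo}

\begin{proof}
Since $\Lie_{\xi_r}\eta_s=g([\xi_r,\xi_s],\cdot)$, condition \eqref{R} holds and $\kappa_k=g(K_k,\cdot)$. The derivation $D_i$ annihilates $g^\H$, and hence the volume form $(\Phi_i^\H)^{2n}$ of $\H$. By \eqref{Domega} it also annihilates $\omega_i^{2n}=\alpha^{2n}(\Phi_i^\H)^{2n}$. So $\xi_i(\alpha)=0$ and $D_i\ell=0$. Lemma \ref{lem.B} now gives $\nu_k=-\nu_j\circ\varphi_i$. Thus \eqref{deta} has the form \eqref{K}, and $M$ is hypernormal by Theorem \ref{thm.main}.

To prove \eqref{dalpha}, we use the Killing field $K=K_3$. It preserves $\alpha$, so $D_K\ell=0$. Hence $D_K\omega_1=\ell(\cdot,(D_K\varphi_1)\cdot)$ is anti-invariant under $\varphi_1$. From $g(K,\cdot)=\tau_3+2\delta\eta_3$ we get
\[
K\hook\omega_1=\alpha\tau_2,\qquad K\hook\omega_2=-\alpha\tau_1,\qquad K\hook\omega_3=-\alpha\tau .
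\]
Also $\rho_2^\H=(d\tau_2)^\H+4\delta\omega_2+\tau_3\wedge\tau_1$. Cartan's formula and Lemma \ref{lem.R} now yield
\begin{align*}
D_K\omega_1&=\big(d(\alpha\tau_2)\big)^\H+2\delta\,D_3\omega_1+K\hook(\tau_3\wedge\omega_2-\tau_2\wedge\omega_3)\\
&=(d\alpha+\alpha\tau)\wedge\tau_2+(\alpha+\delta)\rho_2^\H+\big(\tau_3(K)-4\alpha\delta\big)\omega_2-\tau_2(K)\,\omega_3 .
\end{align*}

Consider the operator $\pi\psi=\psi+\sum_m\psi(\varphi_m\cdot,\varphi_m\cdot)$ on horizontal $2$-forms. It annihilates every form that is anti-invariant under one of the $\varphi_m$. This applies to $D_K\omega_1$, $\omega_2$, $\omega_3$ and, by Lemma \ref{lem.B}, to $\rho_2^\H$. So $\pi$ annihilates $(d\alpha+\alpha\tau)\wedge\tau_2$. But horizontal $1$-forms $a,b$ satisfy
\[
g\big(\pi(a\wedge b),a\wedge b\big)=|a\wedge b|^2+\sum_mg(a,b\circ\varphi_m)^2 .
\]
Hence $(d\alpha+\alpha\tau)\wedge\tau_2=0$. By cyclic symmetry, $(d\alpha+\alpha\tau)\wedge\tau_3=0$ as well. Where $\tau\neq0$, the forms $\tau_2$ and $\tau_3$ are linearly independent, and \eqref{dalpha} follows.
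\end{proof}

\subsection{Existence of the canonical connection}

\begin{theo}[Canonical horizontal $3$-$\alpha$-contact metric manifolds]\label{thm.canonical}
Let $M$ be a horizontal $3$-$\alpha$-contact metric manifold.
\begin{enumerate}[\normalfont 1)]
\item If $\alpha$ is constant, the following are equivalent: the Reeb vector fields are Killing; $M$ is canonical; $M$ is $3$-$(\alpha,\delta)$-Sasaki for some $\delta\in\R$.
\item If $\dim M\geq11$, then $M$ is canonical if and only if $\alpha$ is constant and $M$ is $3$-$(\alpha,\delta)$-Sasaki.
\item If $\dim M=7$, then $M$ is canonical if and only if the Reeb vector fields are Killing.
\end{enumerate}
\end{theo}

\begin{proof}
Every $3$-$(\alpha,\delta)$-Sasaki manifold is canonical, and every canonical manifold has Killing Reeb vector fields. So we may assume throughout that the $\xi_i$ are Killing. If $\alpha$ is constant, \eqref{dalpha} gives $\tau=0$, and 1) follows from Corollary \ref{cor.H}.

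For arbitrary $\alpha$, the manifold is hypernormal, so (C1) and (C2) hold. By \eqref{domega}, we have on $\H$
\[
d\Phi_i=\tau_k\wedge\Phi_j-\tau_j\wedge\Phi_k-\frac{d\alpha}\alpha\wedge\Phi_i .
\]
With $\chi=\tau-d\alpha/\alpha$, it follows that on $\H$
\[
d\Phi_i(\varphi_i\cdot,\varphi_i\cdot,\varphi_i\cdot)=(\chi\circ\varphi_i)\wedge\Phi_i-\sum_m\tau_m\wedge\Phi_m .
\]
Thus (C3) holds if and only if $(\chi\circ\varphi_i)\wedge\Phi_i^\H$ does not depend on $i$.

Let $n\geq2$. Let $X$ be dual to $\chi$, and let $Y\in\H$ be a unit vector orthogonal to the quaternionic span of $X$. On $\varphi_1X,Y,\varphi_1Y$, the form $(\chi\circ\varphi_i)\wedge\Phi_i^\H$ takes the value $|\chi|^2$ for $i=1$, and $0$ for $i=2$. So (C3) forces $d\alpha=\alpha\tau$. Together with \eqref{dalpha}, this gives $\tau=0$ and $d\alpha=0$, which proves 2).

Let $n=1$. Then (C3) holds by \eqref{star}. The endomorphism $B$ of Lemma \ref{lem.B} is multiplication by a function $b$. The definition of $A_{rs}$ gives, on $\H$,
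\begin{equation}\label{beta}
A_{ii}=0,\qquad A_{ij}=-A_{ji}=\Big(\frac b2-4\alpha\Big)\Phi_k .
\end{equation}
So (C4) holds too, which proves 3).
\end{proof}

\begin{ex}[Spheres with two weights]\label{ex.S7}
Let $A$ be definite with exactly two eigenvalues, of sum $s$ and product $p$, so that $A^2=sA-p$. On $S_A^{4n+3}$, the horizontal vector field $T$ with $2\ell(T,\cdot)=\tau$ is $T=Aq-hq$. We have
\[
K_k=-2J_kA^2q=2\Big(s-\frac ph\Big)\xi_k-\frac{2p}h\,\varphi_kT,
\]
so $\V$ is not integrable.

Choose $\alpha=p/h$, that is, $g=\langle\cdot,\cdot\rangle/p$ on $\H$. Then $\Lie_{\xi_i}g$ vanishes on $\H\times\H$, because $D_i\ell=0$ and $\xi_i(h)=0$. Moreover $g(K_k,X)=2\ell(T,\varphi_kX)=\tau_k(X)$ for $X\in\H$. Together with \eqref{K}, this gives $\Lie_{\xi_r}\eta_m=g([\xi_r,\xi_m],\cdot)$, which means that $(\Lie_{\xi_r}g)(\xi_m,\cdot)=0$. So the Reeb vector fields are Killing. In every dimension, the constancy of $\alpha$ is therefore needed in Theorem \ref{thm.canonical} 1).

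For $n=1$, every non-scalar $A$ has exactly two eigenvalues, and the structure is canonical. Since $\Lie_{\xi_1}J_2=2J_3A$ on $\Q^2$, the vector $BX$ is the projection of $4AX$ to $\H$ along the span of $Aq,\xi_1,\xi_2,\xi_3$. From
\[
AT=\Big(s-h-\frac ph\Big)Aq+\frac ph\,T
\]
we obtain $b=4p/h$. By \eqref{beta}, this hypernormal canonical structure on $S^7$ has the non-constant Reeb Killing function
\[
\beta=-\frac{2p}{\langle Aq,q\rangle}.
\]
\end{ex}

\begin{rem}
In dimension $7$, conditions \eqref{R} and $D_i\ell=0$ imply that the underlying quaternionic contact structure is qc-Einstein. Example \ref{ex.S7} therefore conflicts with the assertion in \cite{IMV16} that $7$-dimensional qc-Einstein manifolds have integrable vertical distribution, an assertion we have not used. The last step of the proof given there relies on a list of the qc-Einstein conformal factors on the Heisenberg group. For $n=1$ the equation for these factors is linear, whereas the list is not closed under addition.
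\end{rem}

\section{Appendix: Counterexamples on Lie groups}

\begin{exs}[Condition 4) is not sufficient in dimension $7$]
Consider an orthonormal coframe $\eta_1,\eta_2,\eta_3,e^4,\dots,e^7$. Put $\theta=\eta_2+\ii\eta_3$, $z=e^4+\ii e^5$ and $w=e^6+\ii e^7$, and define the structure by
\[
\Phi_1^\H=-e^4\wedge e^5-e^6\wedge e^7,\qquad\Phi_2^\H+\ii\Phi_3^\H=-z\wedge w .
\]
The equations
\[
dz=0,\qquad dw=e^6\wedge e^7,\qquad d\eta_1=2\Phi_1^\H,\qquad d\theta=-2z\wedge w+\eta_1\wedge z
\]
define a Lie algebra. Indeed, $d^2w=0=d^2\eta_1$, and $d^2\theta=2z\wedge e^6\wedge e^7+2\Phi_1^\H\wedge z=0$. On a corresponding Lie group, \eqref{hor} holds with $\alpha=1$.

The vector fields $\xi_2,\xi_3$ are central, so $\Lie_{\xi_2}\varphi_2=\Lie_{\xi_3}\varphi_3=0$. The vector field $\xi_1$ preserves $\eta_1,z,w$, and $\Lie_{\xi_1}\theta=z$. Hence it preserves the common kernel $\E$ of $\eta_1,\theta,z,w$, and $\Lie_{\xi_1}\varphi_1=0$. However, $\Lie_{\xi_1}\eta_2+\Lie_{\xi_2}\eta_1=e^4$. So \eqref{R} fails, and the structure is not hypernormal.
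\end{exs}

\begin{exs}[All three Reeb vector fields are needed]
The quaternionic Heisenberg group of dimension $4n+3$ has a left invariant structure with $d\eta_i=2\Phi_i^\H$ and central Reeb vector fields. Keep $\H$, its hyperhermitian structure, $\xi_1$ and $\xi_2$. Replace $\xi_3$ by $\xi_3+Y$, where $Y\neq0$ is horizontal and left invariant. The forms $\eta_i$ do not change, so \eqref{hor} still holds. Being central, $\xi_1$ and $\xi_2$ preserve all tensors of the new structure, including the metric. But $(\xi_3+Y)\hook d\eta_3\neq0$, so the structure is not hypernormal.

Thus, in Theorem \ref{thm.main} 4), Corollary \ref{cor.H} and Theorem \ref{thm.Killing}, it does not suffice to impose the hypothesis on two of the Reeb vector fields.
\end{exs}

\begin{exs}[The horizontal equation is needed]
Let $\psi_i^+$ and $\psi_i^-$ be the standard self-dual and anti-self-dual forms on $\R^4$, and let $x$ be one of the coordinates. For $0<\epsilon<1$, put
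\[
\psi_1=\psi_1^++\epsilon\psi_1^-,\qquad\psi_2+\ii\psi_3=\psi_2^++\ii\psi_3^++\epsilon e^{\ii x}(\psi_2^-+\ii\psi_3^-).
\]
These forms have equal positive squares and vanishing mixed products. So they are the K\"ahler forms of an almost hyperhermitian structure. On a hyperhermitian $4$-manifold, $d\psi_i=\vartheta\wedge\psi_i$ with a common $1$-form $\vartheta$. Here $d\psi_1=0$ and $d\psi_2\neq0$, so the structure is not integrable.

Lift it to the horizontal distribution of the $7$-dimensional Heisenberg group, on which $d\eta_i=2\psi_i^+$. The resulting almost $3$-contact metric structure is not hypernormal, although the Reeb vector fields preserve all its tensors. It satisfies
\[
d\eta_i=\frac2{1-\epsilon^2}\,\Phi_i^\H+F_i,
\]
where the $F_i$ are of order $\epsilon$. Since $F_i\wedge\psi_m=0$, they are invariant under all $\varphi_m$. Thus Theorems \ref{thm.main} and \ref{thm.Killing} fail if arbitrarily small terms of this type are allowed in \eqref{hor}. Lifting the same structure to the abelian group $\R^4\times\R^3$ shows that they also fail for $\alpha\equiv0$.
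\end{exs}

\end{document}
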